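\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=black]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\SL}{SL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cha}{\check{\alpha}}
\newcommand{\chr}{\check{\rho}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
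\numberwithin{equation}{section}

\begin{document}

\title{Twisted Miura opers, colliding Bethe roots, and the $qq$-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the Bethe Ansatz equations for the inhomogeneous Gaudin model correspond to nondegenerate twisted Miura-Pl\"ucker opers. Brinson, Sage, and Zeitlin proved that such an oper is a twisted Miura oper if its combinatorial datum is admissible. We determine how much of these two hypotheses is needed. For every simple group and every twist, admissibility can be removed, and nondegeneracy can be relaxed to explicit inequalities on orders of vanishing, which we call nonresonance. These inequalities are optimal: every resonant collision of roots occurs in a counterexample, and for generic singularities of large degree, nonresonance is necessary as well as sufficient. We also parameterize all twisted Miura opers, degenerate or not, by generalized Bethe Ansatz equations, and we classify the nonconstant twists for which the main theorem remains true.
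\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Bethe Ansatz produces eigenvectors of the Gaudin Hamiltonians from solutions of a system of algebraic equations. Let $G$ be a simply connected simple complex group with Lie algebra $\fg$ and Cartan matrix $(a_{ij})$. The inhomogeneous Gaudin model for the Langlands dual algebra ${}^L\fg$ depends on a twist $Z$ in a Cartan subalgebra of $\fg$. It also depends on monic polynomials $\Lambda_1,\dots,\Lambda_r$, which record the sites and the highest weights. Its Bethe Ansatz equations are
\begin{equation}\label{bethe}
\pair{\alpha_i}{Z}+\frac{\Lambda_i'(w^i_\ell)}{\Lambda_i(w^i_\ell)}
-\sum_{(j,s)\ne(i,\ell)}\frac{a_{ji}}{w^i_\ell-w^j_s}=0 .
\end{equation}
The unknowns are encoded by the polynomials $y_i=\prod_\ell(z-w^i_\ell)$.

For $Z=0$, these equations were interpreted in \cite{FFR1,F,MV1} by means of the Miura oper
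\begin{equation}\label{nabla}
\nabla_y=\partial_z+Z-\sum_{i=1}^r\frac{y_i'}{y_i}\cha_i+\sum_{i=1}^r\Lambda_ie_i .
\end{equation}
They say that the singularities of $\nabla_y$ at the $w^i_\ell$ are removable. This picture was extended to $Z\neq0$ in \cite{FFT,FFR2}.

Brinson, Sage, and Zeitlin \cite{BSZ} describe the solutions by a global condition. They call $\nabla_y$ a \emph{$Z$-twisted Miura oper} if a rational upper triangular gauge transformation takes it to $\partial_z+Z$. They call it a \emph{$Z$-twisted Miura-Pl\"ucker oper} if this holds modulo the nonsimple positive root spaces. The second condition amounts to a system of $r$ Wronskian relations, the \emph{$qq$-system}. Solutions of \eqref{bethe} correspond to the Miura-Pl\"ucker opers that are \emph{nondegenerate}, meaning that the roots of the $y_i$ avoid the poles of \eqref{bethe}.

The main result of \cite{BSZ} (Theorems 6.18 and 6.19 there) is that a nondegenerate twisted Miura-Pl\"ucker oper is a twisted Miura oper, provided that its combinatorial datum is \emph{admissible}. The datum consists of the degrees of the $y_i$ and $\Lambda_i$ and the set of roots vanishing on $Z$. It is admissible if some solution with this datum stays nondegenerate under the B\"acklund transformations along a reduced word for the longest element of the Weyl group. This condition is made explicit in \cite{BSZ} when $Z=0$, and when $\fg$ is simply-laced and $Z$ is regular.

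In this paper, we remove admissibility and find the optimal substitute for nondegeneracy. For $x\in\C$, let $\nu_x$ be the coweight defined by
\[
\pair{\alpha_i}{\nu_x}=1+\ord_x\Lambda_i-\sum_{j}a_{ji}\ord_xy_j .
\]
We call $\nabla_y$ \emph{nonresonant} if
\begin{equation}\label{nonres}
\pair{\alpha}{\nu_x}>0\quad\text{for all $x\in\C$ and all nonsimple positive roots $\alpha$.}
\end{equation}
Our main result (Theorem~\ref{main}) is that \emph{for every $G$ and every $Z$, a nonresonant $Z$-twisted Miura-Pl\"ucker oper is a $Z$-twisted Miura oper.} Hence solutions of \eqref{bethe} are in bijection with nondegenerate $Z$-twisted Miura opers, with no combinatorial hypothesis (Corollary~\ref{bijection}). The theorem also covers degenerate polynomial solutions of the $qq$-system. For example, it is enough that $y_i$ and $y_j$ be coprime for adjacent $i$ and $j$. Multiple roots, and roots shared with $\Lambda_i$, do no harm.

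One would like to drop \eqref{nonres} too, but we show that this is impossible, in three senses. First, for every $Z$, every resonant pattern of vanishing orders allowed by the $qq$-system occurs in a counterexample (Theorem~\ref{sharp}). Second, if the $\Lambda_i$ are generic and of large degree compared with the $y_i$, then a polynomial solution gives a twisted Miura oper \emph{if and only if} it is nonresonant (Theorem~\ref{generic}). Third, in rank at least two and for generic $Z$, counterexamples exist as soon as one $\Lambda_i$ is nonconstant. We also find the exact bounds on the degrees of the $y_i$ that exclude counterexamples for all $\Lambda$ and $Z$ (Theorem~\ref{degrees}).

What does hold with no hypothesis is a correspondence between twisted Miura opers and solutions of \emph{generalized Bethe Ansatz equations} (Theorem~\ref{GBE}). There is one equation for each point $x$ and each positive root $\alpha$ with $\pair{\alpha}{\nu_x}\le0$, and the $qq$-system consists of those with $\alpha$ simple. We use this to characterize the polynomial solutions on which B\"acklund transformations can be iterated indefinitely (Theorem~\ref{backlund}). Finally, we let $Z$ depend on $z$. Along the nonsimple roots, the main theorem then forces the twist to be of rational or nonintegral trigonometric type, and it holds in both cases (Theorem~\ref{twists}).

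Unlike \cite{BSZ}, we do not deform to a generic solution. We attach an obstruction to each point and compute its possible values. The ingredients have antecedents. The passage from local to global is a triangular form of Halphen's theorem, for which see \cite{GUW}. Regularity at nondegenerate Bethe roots is known from \cite{FFR1,F,FFT} and \cite[Theorem 5.17]{BSZ}. Proposition~\ref{local} is an explicit counterpart of the description of Miura opers with nilpotent singularities by Frenkel and Gaitsgory \cite[\S3]{FG}, and its proof uses the height reduction of Drinfeld and Sokolov \cite{DS}. B\"acklund transformations are the reproduction procedure of Mukhin and Varchenko \cite{MV1,MV2}. They conjectured, for trigonometric twists, that it can always be iterated on a nondegenerate solution, and proved this in types $A$ and $B$ (see Remark~\ref{MVrem}). A similar extendability is a standing assumption in \cite{Z}. The failure of such iteration for degenerate solutions has been observed for spin chains in \cite{MaV} and for $\widehat{\mathfrak{sl}}_2$ in \cite{GM}.

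\section{Twisted opers and their local exponents}

\subsection{Notation and Lie-theoretic background}

Fix a Borel subgroup $B_+=HN_+$ of $G$, with Lie algebra $\fb_+=\fh\oplus\fn$. Let $\Phi_+$ be the set of positive roots and $W$ the Weyl group, with simple reflections $s_i$. We use Chevalley generators $e_i,f_i,\cha_i$ and the convention $a_{ij}=\pair{\alpha_j}{\cha_i}$. The indices $i$ and $j$ are \emph{adjacent} if $a_{ij}<0$. Choose root vectors $e_\alpha$ with $e_{\alpha_i}=e_i$. For $k\ge1$, let $\fg_k$ be the span of the $e_\alpha$ of height $k$, and put $\fn^k=\bigoplus_{j\ge k}\fg_j$.

A \emph{coweight} is an element $\nu\in\fh$ whose coordinates $\nu^i=\pair{\alpha_i}{\nu}$ are integers. The coweight $\chr$ has all coordinates equal to $1$. We call $\nu$ \emph{singular} if some root vanishes on it, and \emph{regular} otherwise. We write $\nu\le\nu'$ if $\nu'-\nu\in\sum_i\ZZ_{\ge0}\cha_i$. The dominant element $\nu^+$ of $W\nu$ satisfies $w\nu\le\nu^+$ for all $w\in W$.

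We need two facts about the principal nilpotent element $p=\sum_ie_i$, both due to Kostant \cite{K1,K2}.
\begin{enumerate}
\item[(K1)] $[p,\fg_k]=\fg_{k+1}$ for all $k\ge1$.
\item[(K2)] The centralizer in $\fg$ of any element of $p+\fh$ has dimension $r$.
\end{enumerate}

\subsection{Twisted Miura and Miura-Pl\"ucker opers}

Fix monic polynomials $\Lambda=(\Lambda_1,\dots,\Lambda_r)$. As in \cite[Theorem 2.7]{BSZ}, we represent a Miura oper with regular singularities determined by $\Lambda$ by a connection
\[
\nabla=\partial_z+A(z)+\sum_i\Lambda_i(z)e_i,\qquad A(z)\in\fh(z).
\]

\begin{Def}
Let $Z\in\fb_+$. The connection $\nabla$ is a \emph{$Z$-twisted Miura oper} if $\nabla=v(\partial_z+Z)v^{-1}$ for some $v\in B_+(z)$. It is a \emph{$Z$-twisted Miura-Pl\"ucker oper} if such an equality holds modulo $\fn^2(z)$.
\end{Def}

In \cite[Definition 3.3]{BSZ}, the second equality is imposed on the span of the top two weight spaces of each fundamental representation. The definitions agree, since the common kernel of these $\fb_+$-modules is $\fn^2$.

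Let $Z=Z_s+Z_n$ be the Jordan decomposition. Then $e^{zZ_n}\in N_+(z)$ takes $\partial_z+Z$ to $\partial_z+Z_s$, and $Z_s$ is $N_+$-conjugate to the $\fh$-component of $Z$. Thus both notions depend only on that component. From now on we take $Z\in\fh$ and put $\xi_i=\pair{\alpha_i}{Z}$.

Write $v=Yn$ with $Y=\prod_iy_i^{\cha_i}$ and $n\in N_+(z)$. Since $H$ fixes $\partial_z+Z$, we may take each $y_i$ to be a quotient of monic polynomials. Then $\nabla$ is the connection $\nabla_y$ of \eqref{nabla}, and it determines $y=(y_1,\dots,y_r)$. For any such $y$,
\begin{equation}\label{phi}
Y^{-1}\nabla_yY=\partial_z+Z+\sum_i\phi_ie_i,\qquad \phi_i=\Lambda_i\prod_jy_j^{-a_{ji}} .
\end{equation}
So $\nabla_y$ is a $Z$-twisted Miura oper exactly when \eqref{phi} is $N_+(z)$-equivalent to $\partial_z+Z$.

\subsection{The $qq$-system}

For $X,b\in\fn^k(z)$, we have
\begin{equation}\label{step}
e^X(\partial_z+Z+b)e^{-X}\equiv\partial_z+Z+b-X'-[Z,X]\pmod{\fn^{k+1}(z)}.
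\end{equation}
Taking $k=1$, we see that $\nabla_y$ is Miura-Pl\"ucker if and only if $\phi_i=h_i'+\xi_ih_i$ for some rational functions $h_i$. In terms of $q^i_+=y_i$ and $q^i_-=y_ih_i$, this is the \emph{$qq$-system}
\begin{equation}\label{qq}
q^i_+(q^i_-)'-q^i_-(q^i_+)'+\xi_iq^i_+q^i_-=\Lambda_i\prod_{j\ne i}(q^j_+)^{-a_{ji}},\qquad i=1,\dots,r.
\end{equation}
We say that $y$ is a \emph{polynomial solution} if \eqref{qq} has a solution in polynomials with $q^i_+=y_i$.

\begin{Lem}\label{scalar}
Let $\xi\in\C$ and $g\in\C(z)$. Then $g=h'+\xi h$ for some $h\in\C(z)$ if and only if $e^{\xi z}g$ has zero residue at every point of $\C$.
\end{Lem}

\begin{proof}
Necessity follows from $e^{\xi z}(h'+\xi h)=(e^{\xi z}h)'$. Conversely, subtract from $g$ the image under $\partial_z+\xi$ of a suitable combination of functions $(z-x)^{-k}$, so that only simple poles remain. By the residue condition, what remains is a polynomial. Finally, $\partial_z+\xi$ is surjective on $\C[z]$.
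\end{proof}

\subsection{Local exponents and nonresonance}

The \emph{type} of $\nabla_y$ at $x\in\C$ is the pair $(\lambda_x,m_x)$, where $\lambda_x$ is the dominant coweight with $\lambda_x^i=\ord_x\Lambda_i$ and $m_{x,i}=\ord_xy_i$. The \emph{exponent} of a type $(\lambda,m)$ is
\[
\nu=\chr+\lambda-\sum_im_i\cha_i .
\]
The exponent $\nu_x$ at $x$ satisfies $\ord_x\phi_i=\nu_x^i-1$.

Suppose that $\nabla_y$ is Miura-Pl\"ucker. Then $F_i=e^{\xi_iz}q^i_-/q^i_+$ is a primitive of $e^{\xi_iz}\phi_i$. It follows that $\nu^i_x\ne0$ and that
\begin{equation}\label{ordF}
\ord_xF_i=\nu^i_x\ \text{ if }\nu_x^i<0,\qquad
\ord_xF_i\in\{0,\nu^i_x\}\ \text{ if }\nu_x^i>0 .
\end{equation}

\begin{Def}
A type $(\lambda,m)$ with exponent $\nu$ is \emph{feasible} if $\nu^i\ne0$, $m_i\ge0$, and $m_i+\nu^i\ge0$ for all $i$. A coweight $\nu$ is \emph{nonresonant} if $\pair{\alpha}{\nu}>0$ for every nonsimple $\alpha\in\Phi_+$. We call $y$ and $\nabla_y$ \emph{nonresonant} if every $\nu_x$ is nonresonant.
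\end{Def}

By \eqref{ordF}, a Miura-Pl\"ucker oper comes from a polynomial solution if and only if all of its types are feasible.

\begin{Lem}\label{comb}
Let $(\lambda,m)$ be a feasible type with exponent $\nu$, and let $I=\{i\mid\nu^i<0\}$.
\begin{enumerate}
\item If $m_j=0$ for every $j$ adjacent to an element of $I$, then $\nu$ is nonresonant. This applies if $m_im_j=0$ for all adjacent $i,j$.
\item If $\nu$ is nonresonant, then $\nu^+\le\chr+\lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
In both cases, no two elements of $I$ are adjacent. In (1), this is because $m_i>0$ for $i\in I$. In (2), it is because $\alpha_i+\alpha_j$ is a root when $i,j$ are adjacent. Hence $s_I=\prod_{i\in I}s_i$ is an involution, and the only positive roots that it makes negative are the $\alpha_i$ with $i\in I$. Moreover,
\[
s_I\nu=\chr+\lambda-\sum_km_k'\cha_k ,
\]
where $m_k'=m_k+\nu^k$ for $k\in I$ and $m'_k=m_k$ otherwise. All the $m'_k$ are nonnegative.

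We claim that $(s_I\nu)^j>0$ for all $j$. If $j$ is not adjacent to an element of $I$, then $(s_I\nu)^j=|\nu^j|>0$. Suppose that it is. In case (1), $m_j'=0$, so $(s_I\nu)^j\ge1$. In case (2), $s_I\alpha_j$ is a nonsimple positive root, so $(s_I\nu)^j=\pair{s_I\alpha_j}{\nu}>0$.

The claim gives $\nu^+=s_I\nu$, which proves (2). It also gives $\pair{\alpha}{\nu}=\pair{s_I\alpha}{s_I\nu}>0$ for nonsimple $\alpha\in\Phi_+$, which proves (1).
\end{proof}

Following \cite[Proposition 3.8]{BSZ}, we call $y$ and $\nabla_y$ \emph{nondegenerate} if each $y_i$ is a squarefree polynomial, coprime to $\Lambda_i$ and to the $y_j$ with $j$ adjacent to $i$. In that case, either $m_{x,i}=1$ and $\nu^i_x=-1$, or $m_{x,i}=0$ and $\nu_x^i>0$. So all types are feasible, and Lemma~\ref{comb} shows that nondegeneracy implies nonresonance.

\section{Residues of connections on the formal disc}

\subsection{A normal form}

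Put $K=\C((t))$ and $\theta=t\partial_t$. For $X\in\fg(K)$, let $\pi(X)$ be the coefficient of $t^0$. A connection over $K$ is \emph{trivial} if it is $G(K)$-equivalent to $\partial_t$.

\begin{Lem}\label{normal}
Let $a\in\fn(K)$.
\begin{enumerate}
\item There are unique $X\in\fn(K)$ and $R\in\fn$ such that $\pi(X)=0$ and $e^X(\partial_t+a)e^{-X}=\partial_t+R/t$.
\item If $a\in\fn^k(K)$, then $R\equiv\Res_{t=0}a$ modulo $\fn^{k+1}$.
\item The connection $\partial_t+a$ is trivial if and only if $R=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
After multiplication by $t$, the equation in (1) becomes
\begin{equation}\label{rec}
\theta X+R=ta+\sum_{n\ge1}(\ad X)^n\Big(\frac{ta}{n!}-\frac{\theta X}{(n+1)!}\Big).
\end{equation}
The height $k$ part of the right side involves only components of $X$ of smaller height. Since $\theta$ is bijective on series without constant term, \eqref{rec} determines $X$ and $R$ one height at a time. This proves (1) and (2).

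If $\partial_t+a$ is trivial, the kernel of $\theta+\ad R$ on $\fg(K)$ has dimension $\dim\fg$ over $\C$. As $R$ is nilpotent, $n+\ad R$ is invertible for $n\ne0$. So this kernel is the centralizer of $R$ in $\fg$, and $R=0$. The converse is clear.
\end{proof}

We call $R$ the \emph{residue} of $\partial_t+a$.

\subsection{The residue of a Miura connection}

Let $\nu$ be a coweight, and let $u_i(t)=1+\sum_{k\ge1}u_{i,k}t^k$. We denote by
\[
R^\nu(u)=\sum_{\alpha\in\Phi_+}R^\nu_\alpha(u)e_\alpha
\]
the residue of $\partial_t+\sum_it^{\nu^i-1}u_i(t)e_i$. In particular, $R^\nu_{\alpha_i}(u)$ is the coefficient of $t^{-\nu^i}$ in $u_i(t)$. Give the variable $u_{i,k}$ weight $k$, and put
\[
\Phi(\nu)=\{\alpha\in\Phi_+\mid\pair{\alpha}{\nu}\le0\}.
\]

\begin{Prop}\label{local}\leavevmode
\begin{enumerate}
\item $R^\nu_\alpha$ is a polynomial in the $u_{i,k}$, homogeneous of weight $-\pair{\alpha}{\nu}$. In particular, it vanishes unless $\alpha\in\Phi(\nu)$.
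\item If $\nu$ is singular, then some $R^\nu_\alpha$ is a nonzero constant.
\item Let $\nu$ be regular, and let $M\ge1$ be an upper bound for the numbers $-\pair{\alpha}{\nu}$, $\alpha\in\Phi_+$. Then the $R^\nu_\alpha$ with $\alpha\in\Phi(\nu)$ are part of a system of free generators of the ring $\C[u_{i,k}\mid k\le M]$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Consider the series in which the coefficient of each $t^ne_\alpha$ is a homogeneous polynomial of weight $n-\pair{\alpha}{\nu}$. They form a Lie algebra containing $ta=\sum_it^{\nu^i}u_i(t)e_i$. This Lie algebra is preserved by $\theta$, by $\pi$, and by the inverse of $\theta$ on $\ker\pi$. By \eqref{rec}, it contains $X$ and $R$.

(2) Set all $u_i=1$, so that $ta$ becomes $E=\sum_it^{\nu^i}e_i$. Let $X_0$ and $R_0$ be the corresponding values of $X$ and $R$. By (1), $X_0$ is a combination of the $t^{\pair{\alpha}{\nu}}e_\alpha$, so $\theta X_0=[\nu,X_0]$. Put $t=1$ in \eqref{rec}. With $C=X_0|_{t=1}$, the result is
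\[
\nu+R_0=e^{\ad C}(\nu+p).
\]
If $R_0=0$, then $\nu$ is regular by (K2). So $R_0\ne0$ when $\nu$ is singular. By (1), a nonzero component of $R_0$ is the value of some $R^\nu_\alpha$ of weight $0$, which is a constant.

(3) No $R_\alpha^\nu$ has weight $0$, so $R_0=0$ and $e^{X_0}(\theta+E)e^{-X_0}=\theta$. Fix $k\ge1$. Let $L$ be the span of the vectors $t^{k+\pair{\alpha}{\nu}}e_\alpha$ for $\alpha\in\Phi_+$, and let $L_j$ be its part of height $j$. Since $\Ad(e^{X_0})$ is an automorphism of $L$, the map
\[
\tau=\pi\circ\Ad(e^{X_0})\colon L\longrightarrow\bigoplus_{\alpha\in\Phi_+,\ \pair{\alpha}{\nu}=-k}\C e_\alpha
\]
is surjective. It kills $(\theta+\ad E)L$, because $\pi\theta=0$. By (K1), every element of $L_{j+1}$ has the form $[E,\sigma]$ with $\sigma\in L_j$, and then
\[
\tau([E,\sigma])=-\tau(\theta\sigma)\in\tau(L_j).
\]
Thus the restriction of $\tau$ to $L_1$ is already surjective.

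Now take $u_i=1+\epsilon c_it^k$. Then $ta=E+\epsilon b$, where $b=\sum_ic_it^{k+\nu^i}e_i$ is an arbitrary element of $L_1$. Write $e^X=(1+\epsilon X_1+O(\epsilon^2))e^{X_0}$. Differentiating $e^X(\theta+ta)e^{-X}=\theta+R$ at $\epsilon=0$ gives
\begin{equation}\label{variation}
\dot R=\Ad(e^{X_0})b-\theta X_1 ,
\end{equation}
and hence $\dot R=\tau(b)$. Therefore the linear parts of the $R^\nu_\alpha$ of weight $k$ are linearly independent forms in $u_{1,k},\dots,u_{r,k}$. Their other terms involve only variables of weight less than $k$. For each $k\le M$, complete these linear parts to a basis by adding linear forms in $u_{1,k},\dots,u_{r,k}$. The $R^\nu_\alpha$ and the added forms define a triangular change of variables, which is therefore invertible.
\end{proof}

\section{Twisted Miura opers and the Bethe Ansatz equations}

\subsection{The generalized Bethe Ansatz equations}

Let $y_1,\dots,y_r$ be quotients of monic polynomials. Fix $x\in\C$ and put $t=z-x$. Then $e^{\xi_it}\phi_i(x+t)=c_it^{\nu^i_x-1}u^x_i(t)$, where $c_i\ne0$ and
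\begin{equation}\label{ux}
u^x_i(t)=e^{\xi_it}\prod_{x'\ne x}\Big(1+\frac{t}{x-x'}\Big)^{\nu^i_{x'}-1}.
\end{equation}
Apply to \eqref{phi} the gauge transformation $e^{tZ}$, followed by an element of $H$ that removes the $c_i$. The result is $\partial_t+\sum_it^{\nu_x^i-1}u_i^x(t)e_i$. We set $R_x=R^{\nu_x}(u^x)$. By Lemma~\ref{normal}, $R_x=0$ if and only if $\nabla_y$ is trivial at $x$.

\begin{Def}
The \emph{generalized Bethe Ansatz equations} are
\begin{equation}\label{gbe}
R^{\nu_x}_\alpha(u^x)=0,\qquad x\in\C,\quad\alpha\in\Phi(\nu_x).
\end{equation}
\end{Def}

The set $\Phi(\nu_x)$ is empty unless $x$ is a zero or pole of some $y_i$. Once the types are fixed, \eqref{gbe} is thus a finite system of algebraic equations for the positions of these points. It is computed by \eqref{rec} and \eqref{ux}.

\begin{Thm}\label{GBE}
The connection $\nabla_y$ is a $Z$-twisted Miura oper if and only if all the equations \eqref{gbe} hold. It is a $Z$-twisted Miura-Pl\"ucker oper if and only if those with $\alpha$ simple hold.
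\end{Thm}

\begin{proof}
The second statement is Lemma~\ref{scalar} applied to the $\phi_i$. By Proposition~\ref{local}(1), the full system says that $\nabla_y$ is trivial at every $x\in\C$. This is true for a twisted Miura oper, since it is true for $\partial_z+Z$.

Conversely, assume that $\nabla_y$ is trivial at every $x$. We show by induction on $k$ that \eqref{phi} is $N_+(z)$-equivalent to $\partial_z+Z+b$ for some $b=\sum b_\alpha e_\alpha\in\fn^k(z)$. The case $k=1$ is clear. Given such a $b$, the connection
\[
e^{tZ}(\partial_t+Z+b)e^{-tZ}=\partial_t+\sum_\alpha e^{\pair{\alpha}{Z}t}b_\alpha(x+t)e_\alpha
\]
is trivial for every $x$. Let $\alpha$ have height $k$. By parts (2) and (3) of Lemma~\ref{normal}, all residues of $e^{\pair{\alpha}{Z}z}b_\alpha$ vanish. Lemma~\ref{scalar} then gives a rational function $h_\alpha$ with $b_\alpha=h_\alpha'+\pair{\alpha}{Z}h_\alpha$. Applying \eqref{step} with $X=\sum h_\alpha e_\alpha$ completes the induction. Since $\fn^k=0$ for large $k$, the theorem follows.
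\end{proof}

\begin{Ex}
Let $G=\SL(3)$. Suppose that two roots of $y_1$ and one root of $y_2$ meet at a point where $\Lambda_1\Lambda_2\neq0$. Then $(\nu^1,\nu^2)=(-2,1)$ and $\Phi(\nu)=\{\alpha_1,\alpha_1+\alpha_2\}$. The recursion \eqref{rec} gives the equations
\[
u_{1,2}=0,\qquad 2u_{1,1}+u_{2,1}=0 .
\]
The $qq$-system imposes only the first.
\end{Ex}

\subsection{Nonresonant twisted Miura-Pl\"ucker opers are twisted Miura opers}

\begin{Thm}\label{main}
For every $G$, $\Lambda$, and $Z$, every nonresonant $Z$-twisted Miura-Pl\"ucker oper is a $Z$-twisted Miura oper. This includes
\begin{enumerate}
\item every nondegenerate $Z$-twisted Miura-Pl\"ucker oper, and
\item the oper of every polynomial solution of the $qq$-system in which $q^i_+$ and $q^j_+$ are coprime for all adjacent $i,j$.
\end{enumerate}
\end{Thm}

\begin{proof}
Nonresonance means that each $\Phi(\nu_x)$ consists of simple roots. The two systems of equations in Theorem~\ref{GBE} then coincide. The opers in (1) and (2) are nonresonant by Lemma~\ref{comb}(1).
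\end{proof}

In \eqref{bethe}, terms with $a_{ji}=0$ are omitted, and the other denominators must be nonzero. Solutions are taken up to permutations of the $w^i_\ell$ with the same upper index.

\begin{Cor}\label{bijection}
For every $G$, $\Lambda$, and $Z$, the map $y\mapsto\nabla_y$ is a bijection from the solutions of the Bethe Ansatz equations \eqref{bethe} to the nondegenerate $Z$-twisted Miura opers.
\end{Cor}

\begin{proof}
Let $y$ be nondegenerate. Then $\Phi(\nu_x)=\{\alpha_i\mid y_i(x)=0\}$, and $\nu_x^i=-1$ for these $i$. The corresponding equation \eqref{gbe} is
\[
u^x_{i,1}=\xi_i+\sum_{x'\ne x}\frac{\nu^i_{x'}-1}{x-x'}=0,
\]
which is \eqref{bethe} for $w^i_\ell=x$. Now apply Theorem~\ref{GBE}.
\end{proof}

\section{B\"acklund transformations}

Let $\{q^j_\pm\}$ be a solution of \eqref{qq} in rational functions, with $q^j_+=y_j$. The $i$th \emph{B\"acklund transformation} replaces $Z$ by $s_iZ$ and $y_i$ by $q^i_-$, rescaled to be a quotient of monic polynomials. When $\xi_i=0$, it depends on the choice of $q^i_-$.

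As in \cite[Proposition 6.1]{BSZ}, the new connection is $e^{\mu f_i}\nabla_ye^{-\mu f_i}$, where $\mu=F_i'/(\Lambda_iF_i)\in\C(z)$. Indeed, if $A$ is the Cartan part of $\nabla_y$, then
\[
e^{\mu f_i}\nabla_ye^{-\mu f_i}=\nabla_y-\mu\Lambda_i\cha_i+\big(\mu\pair{\alpha_i}{A}-\mu'-\mu^2\Lambda_i\big)f_i .
\]
The last term vanishes because $\pair{\alpha_i}{A}=F_i''/F_i'-\Lambda_i'/\Lambda_i$. The term $-(F_i'/F_i)\cha_i$ makes the stated substitutions.

\begin{Def}
A polynomial solution is \emph{fully composable} if every finite sequence of B\"acklund transformations takes it to a polynomial solution.
\end{Def}

This is the property called super-fertility in \cite{MV2}. It implies composability in the sense of \cite{BSZ} along every reduced word.

\begin{Thm}\label{backlund}\leavevmode
\begin{enumerate}
\item The $i$th B\"acklund transformation takes $Z$-twisted Miura opers to $s_iZ$-twisted Miura opers.
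\item A polynomial solution $y$ is fully composable if and only if $\nabla_y$ is a $Z$-twisted Miura oper and $\nu_x^+\le\chr+\lambda_x$ for all $x\in\C$.
\item Every nonresonant polynomial solution is fully composable.
\end{enumerate}
\end{Thm}

\begin{proof}
Gauge transformations preserve triviality at each point, so (1) follows from Theorem~\ref{GBE}.

For (2), note that the $i$th transformation changes $\nu_x$ to $\nu_x-(\ord_xF_i)\cha_i$. By \eqref{ordF}, this is either $\nu_x$ or $s_i\nu_x$, and it is $s_i\nu_x$ when $\nu^i_x<0$.

Suppose that the two conditions hold. By (1), every iterate is a twisted Miura oper, and so solves its $qq$-system in rational functions. Its exponent at $x$ lies in $W\nu_x$, and is therefore at most $\chr+\lambda_x$. This says that its entries have no pole at $x$. Thus all iterates consist of polynomials. The functions $q^i_-$ are polynomials too, being multiples of entries of further iterates.

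Conversely, let $y$ be fully composable, and fix $x$. As long as the exponent at $x$ has a negative coordinate, apply the corresponding transformation. Each step lowers the number of positive roots that are negative on the exponent. We therefore reach a polynomial solution with exponent $\nu_x^+$, whence $\nu_x^+\le\chr+\lambda_x$. By feasibility, $\nu_x^+$ is strictly dominant, so $\Phi(\nu_x^+)$ is empty and the final connection is trivial at $x$. Hence so is $\nabla_y$. As $x$ was arbitrary, Theorem~\ref{GBE} applies.

Part (3) follows from (2), Theorem~\ref{main}, and Lemma~\ref{comb}(2).
\end{proof}

\section{Optimality of nonresonance}

\subsection{Prescribed collisions}

We first show that no weaker condition on the types at the roots of $y$ can replace nonresonance in Theorem~\ref{main}.

\begin{Thm}\label{sharp}
Fix $Z$, distinct points $x_1,\dots,x_n$, and feasible types $(\lambda_s,m_s)$ with exponents $\nu_s$ for $1\le s\le n$. Put $y_i=\prod_s(z-x_s)^{m_{s,i}}$. Let $\mathcal P$ be the set of tuples $\Lambda$ such that $\lambda_{x_s}=\lambda_s$ for all $s$ and $y$ is a polynomial solution. Then $\mathcal P$ is nonempty. The oper $\nabla_y$ is a $Z$-twisted Miura oper for all $\Lambda\in\mathcal P$ if and only if every $\nu_s$ is nonresonant. More precisely:
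\begin{enumerate}
\item If some $\nu_s$ is singular, then no $\Lambda\in\mathcal P$ gives a $Z$-twisted Miura oper.
\item If all $\nu_s$ are regular, then as $\Lambda$ ranges over $\mathcal P$, the residues $R_{x_s}$ independently take every value in the span of the $e_\alpha$ with $\alpha\in\Phi(\nu_s)$ nonsimple.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $M\ge1$ be an upper bound for the numbers $-\pair{\alpha}{\nu_s}$, $\alpha\in\Phi_+$, and let
\begin{equation}\label{Nbound}
N_i\ge\sum_s(\lambda^i_s+M+1).
\end{equation}
Send a monic polynomial $\Lambda_i$ of degree $N_i$ to its Taylor polynomials of order $\lambda_s^i+M$ at the points $x_s$. By the Chinese remainder theorem, this is a surjective affine map. Since $y$ and $Z$ are fixed, giving such a Taylor polynomial with vanishing order exactly $\lambda_s^i$ is equivalent to giving $c_i\in\C^\times$ and the coefficients $u^{x_s}_{i,1},\dots,u^{x_s}_{i,M}$. So these coefficients can be prescribed arbitrarily.

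Away from the $x_s$, the exponent $\chr+\lambda_x$ is strictly dominant. Hence $\Lambda\in\mathcal P$ if and only if it has the given vanishing orders and $R^{\nu_s}_{\alpha_i}(u^{x_s})=0$ for all $s$ and $i$. Since $\nu_s^i\ne0$, this holds when all the prescribed coefficients are zero. Thus $\mathcal P$ is nonempty. Statements (1) and (2) now follow from Theorem~\ref{GBE} and parts (2) and (3) of Proposition~\ref{local}. They give a counterexample whenever some $\nu_s$ is resonant. If none is resonant, Theorem~\ref{main} applies.
\end{proof}

\subsection{Generic singularities}

For generic $\Lambda$ of large degree, the converse of Theorem~\ref{main} holds for each individual solution.

\begin{Thm}\label{generic}
Fix $Z$ and $d_1,\dots,d_r\ge0$, and let $N_1,\dots,N_r$ be sufficiently large. There is a dense Zariski open set of monic tuples $\Lambda$ with $\deg\Lambda_i=N_i$ having the following property. A polynomial solution with $\deg y_i\le d_i$ gives a $Z$-twisted Miura oper if and only if it is nonresonant.
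\end{Thm}

\begin{proof}
We may assume that $\prod_i\Lambda_i$ is squarefree. Let $x_1,\dots,x_n$ be the distinct roots of $\prod_iy_i$, with types $(\lambda_s,m_s)$. Then $n\le\sum d_i$, and each $\lambda_s$ is zero or a fundamental coweight. So there are finitely many possible lists of types, independently of the $N_i$. Take the $N_i$ so large that \eqref{Nbound} holds for every list.

Fix a list in which some $\nu_s$ is resonant. By Theorem~\ref{main}, it suffices to show that the tuples $\Lambda$ admitting a twisted Miura oper with this list are not Zariski dense. By Proposition~\ref{local}(2), we may assume that all the $\nu_s$ are regular. Fix the points $x_s$, and impose on $\Lambda$ the given vanishing orders and the equations $R_{x_s}=0$. By the proof of Theorem~\ref{sharp} and Proposition~\ref{local}(3), the resulting set has codimension
\[
\sum_{s=1}^n\Big(\sum_i\lambda_s^i+|\Phi(\nu_s)|\Big).
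\]

Every summand is at least $1$. Indeed, since $m_s$ is nonzero and nonnegative, positive definiteness of the symmetrized Cartan matrix gives an $i$ with $\sum_ja_{ji}m_{s,j}\ge1$. If $\lambda_s=0$, then $\alpha_i\in\Phi(\nu_s)$. Moreover, a resonant summand is at least $2$, because a set $\Phi(\nu)$ that contains a nonsimple root also contains a simple one. The codimension is thus at least $n+1$. Letting the $n$ points $x_s$ vary, we obtain a constructible set of positive codimension.
\end{proof}

\subsection{Fixed singularities}

Next, we keep $\Lambda$ fixed and ask which bounds on the degrees make all local hypotheses unnecessary.

\begin{Thm}\label{degrees}
Let $d_1,\dots,d_r\ge0$, and consider the condition
\begin{equation}\label{dcond}
2d_i\le1-a_{ji}\quad\text{for all adjacent $i,j$ with $d_j>0$.}
\end{equation}
\begin{enumerate}
\item If \eqref{dcond} holds, then for all $\Lambda$ and $Z$, every polynomial solution with $\deg y_k\le d_k$ for all $k$ gives a $Z$-twisted Miura oper.
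\item Suppose that \eqref{dcond} fails for a pair $(i,j)$, and fix any $\Lambda$ with $\Lambda_i$ nonconstant. Then for $Z$ in a dense Zariski open subset of $\fh$, there is a polynomial solution with $\deg y_k\le d_k$ for all $k$ that does not give a $Z$-twisted Miura oper.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) If $i,j$ are adjacent and $m_{x,j}>0$, then $\nu_x^i\ge1-a_{ji}-2d_i\ge0$. So Lemma~\ref{comb}(1) and Theorem~\ref{main} apply.

(2) Put $a=-a_{ji}$ and $b=-a_{ij}$. Let $x$ be a point where no $\Lambda_k$ vanishes. Take $y_i=(z-x)^m$, $y_j=z-x$, and $y_k=1$ otherwise, where $m\le d_i$ is given by the following table.
\[
\begin{array}{c|ccc}
a&m&\nu^i_x&\nu^j_x\\\hline
1&2&-2&2b-1\\
2&2&-1&1\\
3&3&-2&2
\end{array}
\]
The other coordinates of $\nu_x$ are positive, and the type is feasible. With $l=-\nu_x^i$, we have $\phi_i=\Lambda_i(z-x)^{-l-1}$. So $y$ is a polynomial solution exactly when $x$ is a root of $(\partial_z+\xi_i)^l\Lambda_i$.

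For $\xi_i\ne0$, this polynomial has degree $N=\deg\Lambda_i\ge1$. The sum of its roots is that of $\Lambda_i$ minus $lN/\xi_i$. Hence, for all but finitely many $\xi_i$, it has a root $x$ outside the finite set of roots of the $\Lambda_k$. Fix such an $x$.

If $a\ge2$, then $\pair{\alpha_i+\alpha_j}{\nu_x}=0$, so $R_x\ne0$ by Proposition~\ref{local}(2). Now let $a=1$. Then $F_i$ is a nonzero multiple of $t^{-2}(1+2u^x_{i,1}t+\cdots)$. Up to nonzero constants, the $i$th B\"acklund transformation replaces $e^{\xi_jz}\phi_j$ by
\[
e^{\xi_jz}\phi_jF_i^b=t^{-2}\big(1+(u^x_{j,1}+2bu^x_{i,1})t+\cdots\big).
\]
If $\nabla_y$ is a twisted Miura oper, this has zero residue by Theorem~\ref{backlund}(1). That is,
\[
\xi_j+\frac{\Lambda_j'(x)}{\Lambda_j(x)}+2b\Big(\xi_i+\frac{\Lambda_i'(x)}{\Lambda_i(x)}\Big)=0 .
\]
Since $x$ is an algebraic function of $\xi_i$ alone, this confines $Z$ to a proper closed subset of $\fh$.
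\end{proof}

\begin{Ex}
There can be infinitely many counterexamples for a single choice of $\Lambda$ and $Z$. Let $G=\SL(3)$ and $\Lambda=(z,1)$, and let $Z$ be any regular element. Put $\eta=\xi_1+\xi_2$. For $d\ge1$, set
\[
x=\frac{\xi_1-\xi_2-d\eta}{\xi_1\xi_2},\qquad t=z-x .
\]
Define $y_2=\sum_{n=1}^dc_nt^n$ by $c_d=1$ and $n(n+1)c_{n+1}=\eta(n-d)c_n$. This is a rescaled Laguerre polynomial, and $t(y_2''-\eta y_2')+d\eta y_2=0$. Put
\[
y_1=ty_2+\frac{y_2-ty_2'}{\xi_2},\qquad q^1_-=\frac1{\xi_1},\qquad q^2_-=\frac{t}{\xi_2}.
\]
The second equation of \eqref{qq} is the definition of $y_1$, and the first is the differential equation for $y_2$. The first B\"acklund transformation replaces $e^{\xi_2z}\phi_2$ by $e^{\eta z}/y_2^2$. Its residue at $x$ is a nonzero multiple of $\eta-2c_2/c_1=d\eta\neq0$. By Theorem~\ref{backlund}(1), none of these solutions gives a twisted Miura oper.
\end{Ex}

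\section{Nonconstant twists}

Let $S\subset\C$ be finite, and let $\cO$ be the ring of rational functions with no poles in $\C\setminus S$. We now allow $Z\in\fh\otimes\cO$ and arbitrary nonzero $\Lambda_i\in\cO$. Twisted Miura and Miura-Pl\"ucker opers $\nabla_y$ are defined as before. Nonresonance is required only at the points $x\notin S$. Put $D_\alpha=\partial_z+\pair{\alpha}{Z}$, acting on $\cO$.

\begin{Thm}\label{twists}
Let $r\ge2$. The following conditions on $(S,Z)$ are equivalent.
\begin{enumerate}
\item For all $\Lambda$, every nonresonant $Z$-twisted Miura-Pl\"ucker oper is a $Z$-twisted Miura oper.
\item For all $\Lambda$, every $Z$-twisted Miura-Pl\"ucker oper with $y=(1,\dots,1)$ is a $Z$-twisted Miura oper.
\item $D_\alpha$ is surjective for every nonsimple $\alpha\in\Phi_+$.
\item Either $S=\varnothing$ and $\pair{\alpha}{Z}$ is constant for every nonsimple $\alpha\in\Phi_+$, or $S=\{z_0\}$ and $\pair{\alpha}{Z}=\kappa_\alpha/(z-z_0)$ with $\kappa_\alpha\in\C\setminus\ZZ$ for every such $\alpha$.
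\end{enumerate}
\end{Thm}

\begin{proof}
We use the index formula \cite[II.6.21]{D}. It says that $D_\alpha$ has finite-dimensional cokernel and that
\[
\dim\ker D_\alpha-\dim\coker D_\alpha=1-|S|-\iota_\alpha .
\]
Here $\iota_\alpha$ is the sum, over the poles of the form $\pair{\alpha}{Z}dz$ on $\mathbb P^1$, of the order of the pole minus one. As $\dim\ker D_\alpha\le1$, there are just two ways for $D_\alpha$ to be surjective. Either $|S|=\iota_\alpha=0$, or $|S|+\iota_\alpha=1$ and $\ker D_\alpha=0$. This gives the equivalence of (3) and (4). It is clear that (1) implies (2).

Assume (3), and let $\nabla_y$ be a nonresonant Miura-Pl\"ucker oper. For $x\notin S$, define $R_x$ using $\exp\int_x^{x+t}Z\,dz$ in place of $e^{tZ}$. As before, $R_x=0$. By the Miura-Pl\"ucker condition, the induction in the proof of Theorem~\ref{GBE} can start at $k=2$. At each step, the vanishing of the residues outside $S$ gives $b_\alpha\in D_\alpha\C(z)+\cO$, as in Lemma~\ref{scalar}. By (3), $b_\alpha\in D_\alpha\C(z)$. So the induction goes through, and (1) holds.

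It remains to deduce (3) from (2). We use a global version of the proof of Proposition~\ref{local}(3). Let $D=\partial_z+\ad Z$ act on $\fn\otimes\cO$. In $\cO$, choose complements $\cO_\alpha$ to $\ker D_\alpha$ and $C_\alpha$ to $D_\alpha\cO$. For $a\in\fn\otimes\cO$, apply the recursion \eqref{rec} with $D$ and $a$ in place of $\theta$ and $ta$. It gives unique $X(a)\in\bigoplus\cO_\alpha e_\alpha$ and $c(a)\in\bigoplus C_\alpha e_\alpha$ such that
\[
e^{X(a)}(\partial_z+Z+a)e^{-X(a)}=\partial_z+Z+c(a).
\]
Both depend polynomially on $a$ along any affine line.

We claim that $c=c(a)$ vanishes if $\partial_z+Z+a$ is $N_+(z)$-equivalent to $\partial_z+Z$. Suppose that $e^Q(\partial_z+Z+c)e^{-Q}=\partial_z+Z$ with $Q,c\in\fn^k(z)$. In height $k$, we get $c_\alpha=D_\alpha Q_\alpha$. Then $Q_\alpha$ has no pole in $\C\setminus S$, so $c_\alpha\in C_\alpha\cap D_\alpha\cO=0$. Thus the height $k$ part $Q_k$ of $Q$ satisfies $DQ_k=0$, and we may replace $e^Q$ by $e^{-Q_k}e^Q$. The claim follows by induction on $k$.

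Let $P=\bigoplus_i(D_{\alpha_i}\cO)e_i$. Fix $E=\sum_i\Lambda_ie_i\in P$ with all $\Lambda_i\neq0$. By (2) and the claim, $c(E+\epsilon b)=0$ for every $b\in P$ and all but finitely many $\epsilon$, hence for all $\epsilon$. Let
\[
\tau\colon\fn\otimes\cO\longrightarrow\coker D=\bigoplus_{\alpha\in\Phi_+}\coker D_\alpha
\]
be $\Ad(e^{X(E)})$ followed by the projection. This map is surjective and kills the image of $D+\ad E$. Differentiating at $\epsilon=0$ as in \eqref{variation} shows that $\tau(P)=0$.

Put $\Pi=\prod_i\Lambda_i$. For $g\in\fn\otimes\cO$, the equation $(D+\ad E)\sigma=g$ has a power series solution at each zero of $\Pi$ outside $S$. Approximating these solutions by a single polynomial, we see that $\tau$ is surjective on $\Pi^n\fn\otimes\cO$ for every $n$.

Over $\cO[\Pi^{-1}]$, the element $E$ is conjugate to $p$ under the adjoint torus. So (K1) gives an $l$ such that $\Pi^l\fg_{j+1}\otimes\cO\subset[E,\fg_j\otimes\cO]$ for all $j\ge1$. It follows that
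\[
\tau(\Pi^{n+l+1}\fg_{j+1}\otimes\cO)\subset\tau\big(D(\Pi^{n+1}\fg_j\otimes\cO)\big)\subset\tau(\Pi^n\fg_j\otimes\cO).
\]
Starting from a large power of $\Pi$ and iterating, we find that $\tau$ is surjective on $\fg_1\otimes\cO$. Since $\tau(P)=0$, the space $\bigoplus_i\coker D_{\alpha_i}$ surjects onto $\bigoplus_{\alpha\in\Phi_+}\coker D_\alpha$. Comparing dimensions gives (3).
\end{proof}

\begin{Rem}\label{MVrem}
Take $S=\{0\}$, $Z=\kappa/z$, and $\Lambda_i=T_i/z$. Here the $T_i$ are polynomials with $T_i(0)\neq0$, and $\pair{\alpha}{\kappa}\notin\ZZ$ for all roots $\alpha$. This is the trigonometric setting of \cite{MV2} with a strongly non-integral weight. Let $y$ be a nondegenerate polynomial solution with all $y_i(0)\ne0$.

Every $D_\alpha$ is surjective, for $Z$ and for all its $W$-conjugates. The proofs of Theorems~\ref{GBE} and~\ref{backlund} therefore apply at the points $x\ne0$. They show that all iterated B\"acklund transforms of $y$ exist and have no poles in $\C^\times$. At each step, $\phi_i$ has a simple pole at $0$, so $D_{\alpha_i}h_i=\phi_i$ forces $\ord_0h_i=0$. Thus the entries remain finite and nonzero at $0$, and all the iterates are polynomial. This gives \cite[Conjecture 3.6]{MV2} for these weights and all finite-dimensional simple Lie algebras.
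\end{Rem}

\end{document}
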